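\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bA}{\mathbb{A}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the long-time validity of Bogoliubov dynamics for interacting Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
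\maketitle

\begin{abstract}
A theorem of Nam, Rademacher and Soffer states that Bogoliubov theory approximates the evolution of $N$ mean-field bosons in $\R^3$ in norm, with an error $O(N^{-1/2})$ uniformly in time. We give a short proof that needs no dispersive estimate for the Bogoliubov dynamics. The interaction among the excited particles is the only error term that does not decay with the condensate, and we remove it by a unitary map that stays close to the identity for all times. The proof also covers initial excitations that are not quasi-free.
\end{abstract}

\section{Introduction}

When a Bose--Einstein condensate is released from its trap, the interaction scatters some particles out of the expanding condensate. Bogoliubov's theory \cite{Bogo} describes these excitations by a quadratic Hamiltonian, which keeps their coupling to the condensate and ignores their collisions with one another.

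Nam, Rademacher and Soffer \cite{NRS} showed that, in the mean-field regime, this description is accurate for all times. Here we derive their theorem from a classical fact of scattering theory: in three dimensions, the total effect of the collisions among finitely many particles is of the order of the coupling constant, however long one waits.

\subsection{Mathematical setting}

Let $v\in L^1(\R^3)\cap L^\infty(\R^3)$ be real and even. On the Fock space $\cF=\bigoplus_{n\ge0}L^2_s(\R^{3n})$, with vacuum $\Omega$ and number operator $\cN$, we denote by $\bT$ and $\bV$ the operators that act on the $n$-particle sector as
\begin{align}\label{def:TV}
T_n=\sum_{j=1}^n(-\Delta_j),\qquad V_n=\sum_{1\le i<j\le n}v(x_i-x_j).
\end{align}
The state of the gas is $\psi_{N,t}=e^{-itH_N}\psi_{N,0}\in L^2_s(\R^{3N})$, where $H_N=T_N+N^{-1}V_N$. The condensate solves the Hartree equation
\begin{align}\label{def:Hartree}
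i\partial_t\varphi_t=(-\Delta+w_t)\varphi_t,\qquad w_t=v*|\varphi_t|^2,
\end{align}
with $\varphi_0\in H^1(\R^3)$ and $\|\varphi_0\|_{L^2}=1$. For derivations of \eqref{def:Hartree} see \cite{H,S,RS}, and see \cite{DL} for convergence of reduced densities uniformly in time.

We separate the excitations from the condensate as in \cite{LNSS,LNS}. Let $p_t=|\varphi_t\rangle\langle\varphi_t|$ and $q_t=1-p_t$. Every $\psi\in L^2_s(\R^{3N})$ has a unique expansion
\begin{align}\label{def:U}
\psi=\sum_{n=0}^N\frac{a^*(\varphi_t)^{N-n}}{\sqrt{(N-n)!}}\,\xi^{(n)},\qquad \xi^{(n)}\in q_t^{\otimes n}L^2_s(\R^{3n}).
\end{align}
The map $\cU_{N,t}\psi=(\xi^{(0)},\dots,\xi^{(N)},0,\dots)$ is an isometry into $\cF$, and its range is denoted by $\cF^{\le N}_{\perp\varphi_t}$. We study the excitation vector
\begin{align}\label{def:PhiN}
\Phi_{N,t}=e^{-i\theta_N(t)}\,\cU_{N,t}\psi_{N,t},\qquad
\theta_N(t)=(N+1)\int_0^t\mu_s\,ds,\qquad \mu_t=\tfrac12\langle\varphi_t,w_t\varphi_t\rangle .
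\end{align}
The phase removes a scalar from the generator. We comment on it after Theorem \ref{thm:norm}.

\subsection{Weakly coupled dynamics}

A few excited particles interact with one another with the small coupling constant $1/N$. The following estimate controls this interaction for all times.

\begin{proposition}[Weak coupling]\label{prop:weak}
There is a constant $\kappa$, depending only on $\|v\|_{L^1}$ and $\|v\|_{L^\infty}$, such that for all $n\in\mathbb N$, $\lambda\ge0$ and $t\in\R$,
\begin{align}\label{eq:weak}
\big\|e^{-it(T_n+\lambda V_n)}-e^{-itT_n}\big\|_{\rm op}\le 2\kappa\lambda n^2 .
\end{align}
\end{proposition}

We claim no novelty for this bound. It is a quantitative form of the weak coupling theorem of Iorio and O'Carroll \cite{IO} (see also \cite[Theorem XIII.27]{ReSi}), which builds on Kato's theory of smooth perturbations \cite{Kato}. Section \ref{sec:weak} gives a complete proof, which is their argument written in the time variable. It uses only the explicit kernel of $e^{it\Delta}$. In the mean-field problem, Kato smoothing was used in \cite{FKS} to treat the Coulomb singularity.

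\subsection{Many-body Bogoliubov dynamics}

Consider the kernels
\begin{align*}
K_{1,t}(x;y)=v(x-y)\varphi_t(x)\overline{\varphi_t(y)},\qquad K_{2,t}(x;y)=v(x-y)\varphi_t(x)\varphi_t(y),
\end{align*}
and their projections $\widetilde K_{1,t}=q_tK_{1,t}q_t$ and $\widetilde K_{2,t}=(q_t\otimes q_t)K_{2,t}$. The Bogoliubov Hamiltonian is $\mathbb H_t=\bT+\bB_t$, where
\begin{align}\label{def:B}
\bB_t=d\Gamma(w_t+\widetilde K_{1,t})+\bK_t+\bK_t^*,\qquad
\bK_t=\frac12\int dx\,dy\;\widetilde K_{2,t}(x;y)\,a_x^*a_y^* .
\end{align}
It generates the unitary Bogoliubov dynamics $\cW_2(t;0)$ on $\cF$; see \cite[Section 4]{LNS} for the construction. Our aim is to prove the following result, which is \cite[Theorem 1.2]{NRS}.

\begin{theorem}[Bogoliubov approximation for all times]\label{thm:norm}
Let $v\in C^2_0(\R^3)$ be nonnegative, radial and decreasing, let $\varphi_0\in W^{\ell,1}(\R^3)$ with $\ell$ large enough, and let $\psi_{N,0}=\varphi_0^{\otimes N}$. There is a constant $C$, depending only on $v$ and $\varphi_0$, such that
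\begin{align}\label{eq:norm}
\|\Phi_{N,t}-\cW_2(t;0)\Omega\|^2\le\frac CN\qquad\text{for all }t\in\R\text{ and }N\ge1.
\end{align}
\end{theorem}

In \cite{NRS} the scalar $-(N+1)\mu_t$ is left out of the generator, so the phase $\theta_N$ is not displayed there. It does not change the physical state, but it is needed when the Hartree equation has the form \eqref{def:Hartree}. Indeed, if \eqref{eq:norm} held both with and without it, then $|e^{i\theta_N(t)}-1|\le CN^{-1/2}$ for all $t$. But $\theta_N$ takes the value $\pi$ when $v\not\equiv0$ and $N$ is large. In \cite{LNS} the corresponding phase is built into the Hartree equation.

The additional hypotheses on $v$ and $\varphi_0$ in Theorem \ref{thm:norm} serve only to make
\begin{align}\label{def:m}
m(t):=\big\|v^2*|\varphi_t|^2\big\|_{L^\infty}^{1/2}\le\|v\|_{L^2}\|\varphi_t\|_{L^\infty}
\end{align}
integrable. What we prove is the following more general statement.

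\begin{theorem}[General initial data]\label{thm:general}
Let $v\in L^1(\R^3)\cap L^\infty(\R^3)$ be real and even, and assume that $M:=\int_\R m(t)\,dt<\infty$. There is a constant $C$, depending only on $v$ and $M$, such that for all $N\ge1$, all $\psi_{N,0}\in L^2_s(\R^{3N})$ and all $\Phi_0$ in the domain of $\cN^3$,
\begin{align*}
\sup_{t\in\R}\|\Phi_{N,t}-\cW_2(t;0)\Phi_0\|\le\|\Phi_{N,0}-\Phi_0\|+\frac C{\sqrt N}\,\|(\cN+1)^3\Phi_0\| .
\end{align*}
\end{theorem}

Norm approximations at fixed times, or with errors that grow in time, were obtained in \cite{GMM,GM,LNS,NM,BPPS}, among others. On the torus, a linearly growing error was recently proved in \cite{BBM}. In $\R^3$, the obstacle to a uniform bound is the term $\bV/N$ in the generator of $\Phi_{N,t}$. It contains no factor $\varphi_t$, so estimating it directly costs $t/N$.

The only earlier proof of a uniform bound that we know of is that of \cite{NRS}, which shows that the expectation of $\bV$ in $\cW_2(t;0)\Omega$ decays. It uses Sobolev bounds and an $L^\infty\times L^2$ dispersive estimate for the kernels of the symplectic Bogoliubov dynamics, an explicit computation in the quasi-free state, and moment bounds for the $N$-body fluctuation dynamics. We neither use nor reprove any of these. Instead we compare $\Phi_{N,t}$ with $\cZ_t\cW_2(t;0)\Phi_0$, where
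\begin{align}\label{def:Z}
\cZ_t=e^{-it(\bT+\bV/N)}e^{it\bT}.
\end{align}
The time derivative of $\cZ_t$ cancels $\bV/N$ exactly. In its place appears the commutator $[\bB_t,\cZ_t-1]$. This is integrable in time because $\bB_t$ is of size $m(t)$, and it is of order $1/N$ by Proposition \ref{prop:weak}.

We also recover the approximation by a free evolution in \cite[Corollary 1.3]{NRS}, with $t_0\ge N$ in place of $t_0\ge CN^2$.

\begin{corollary}\label{cor:free}
In the setting of Theorem \ref{thm:norm},
\begin{align*}
\|\Phi_{N,t}-e^{-i(t-t_0)\bT}\cW_2(t_0;0)\Omega\|^2\le\frac CN\qquad\text{for all }t\ge t_0\ge N .
\end{align*}
\end{corollary}

\medskip
\noindent{\bf Structure of the paper.} Section \ref{sec:disp} recalls the decay of the condensate and proves Proposition \ref{prop:weak}. Section \ref{sec:mb} computes the generator of the fluctuations, bounds the number of particles along $\cW_2$, and then proves the theorems and the corollary.

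\section{Hartree and weakly coupled dynamics}\label{sec:disp}

\subsection{Properties of Hartree dynamics}

The only estimate that we quote without proof is due to Grillakis and Machedon. It concerns the one-body equation \eqref{def:Hartree}, and it is also the external input of \cite{NRS}.

\begin{proposition}[{\cite[Theorem 2.2]{GM}}]\label{prop:GM}
Let $v\in C_0^1(\R^3)$ be nonnegative, radial and decreasing, and let $\varphi_0\in W^{\ell,1}(\R^3)$ with $\ell$ large enough. Then $\|\varphi_t\|_{L^\infty}\le C(1+|t|)^{-3/2}$ for all $t\in\R$, with $C$ depending only on $v$ and $\varphi_0$.
\end{proposition}

The function $m$ controls every coefficient that involves the condensate. By its definition,
\begin{align}\label{eq:vp}
\int dx\,dy\;|v(x-y)\varphi_t(x)f(y)|^2\le m(t)^2\|f\|_{L^2}^2 .
\end{align}
Taking $f=\varphi_t$, and noting that $w_t^2\le v^2*|\varphi_t|^2$ by the Cauchy--Schwarz inequality, we get
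\begin{align}\label{eq:coeff}
\|\widetilde K_{1,t}\|_{\rm HS},\quad\|\widetilde K_{2,t}\|_{L^2},\quad\|w_t\|_{L^\infty},\quad|\mu_t|\;\le\;m(t).
\end{align}

\subsection{Proof of Proposition \ref{prop:weak}}\label{sec:weak}

\begin{proof}
Let $n\ge2$. We work on all of $L^2(\R^{3n})$ and write $T=T_n$ and $H=T_n+\lambda V_n$. For a pair $\alpha=\{i,j\}$, let $g_\alpha=|v(x_i-x_j)|^{1/2}$ and let $\epsilon_\alpha$ be the sign of $v(x_i-x_j)$. Then $V_n=\sum_\alpha g_\alpha\epsilon_\alpha g_\alpha$, with at most $n^2/2$ terms. Set
\begin{align*}
k(t)=\min\big\{\|v\|_{L^\infty},\;|4\pi t|^{-3/2}\|v\|_{L^1}\big\},\qquad\kappa=\int_\R k(t)\,dt<\infty .
\end{align*}
We first show that, for all pairs $\alpha,\beta$ and all $F,G\in L^2_t:=L^2(\R;L^2(\R^{3n}))$,
\begin{align}\label{eq:bilinear}
\int dt\,ds\;\big|\langle G(t),g_\alpha e^{-i(t-s)T}g_\beta F(s)\rangle\big|\le\kappa\|G\|_{L^2_t}\|F\|_{L^2_t}.
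\end{align}

\emph{Step 1: intersecting pairs.} On $\R^3$ the kernel of $e^{it\Delta}$ has modulus $|4\pi t|^{-3/2}$. Multiplied on both sides by translates of $|v|^{1/2}$, this operator therefore has Hilbert--Schmidt norm $|4\pi t|^{-3/2}\|v\|_{L^1}$, and its operator norm is at most $k(t)$.

If $\alpha=\{1,2\}$ and $\beta=\{1,3\}$, we apply this in the variable $x_1$, with the other variables fixed. The unitaries $e^{it\Delta_j}$ with $j\ge2$ do not affect the norm, since each commutes with $g_\alpha$ or with $g_\beta$. If $\alpha=\beta=\{1,2\}$, we apply it in the variable $r=x_1-x_2$, since $T$ is the sum of $-2\Delta_r$ and an operator in $x_1+x_2,x_3,\dots,x_n$. In both cases $\|g_\alpha e^{-itT}g_\beta\|_{\rm op}\le k(t)$, and \eqref{eq:bilinear} follows from Young's inequality.

The case $\alpha=\beta$, $F=G$ gives $\|\int ds\,e^{isT}g_\alpha F(s)\|^2\le\kappa\|F\|_{L^2_t}^2$. Its dual is Kato's smoothing estimate
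\begin{align}\label{eq:Kato}
\int_\R dt\;\|g_\alpha e^{-itT}f\|^2\le\kappa\|f\|^2 .
\end{align}

\emph{Step 2: disjoint pairs.} Write $T=T'+T''$, where $T'$ is the kinetic energy of the two particles in $\alpha$. Then $T'$ commutes with $g_\beta$ and $T''$ commutes with $g_\alpha$. Hence $g_\alpha e^{-itT}g_\beta=e^{-itT''}g_\beta g_\alpha e^{-itT'}$, and the integrand in \eqref{eq:bilinear} is at most
\begin{align*}
\|g_\beta e^{i(t-s)T''}G(t)\|\,\|g_\alpha e^{-i(t-s)T'}F(s)\|=\|g_\beta e^{i(t-s)T}G(t)\|\,\|g_\alpha e^{-i(t-s)T}F(s)\| .
\end{align*}
We apply the Cauchy--Schwarz inequality in $(t,s)$, and then \eqref{eq:Kato} in $s$ for the first factor and in $t$ for the second. This proves \eqref{eq:bilinear}.

\emph{Step 3: conclusion.} We may assume $\kappa\lambda n^2\le1$, since otherwise \eqref{eq:weak} is trivial. Fix $\tau>0$ and unit vectors $f,h$, and let $X<\infty$ be the maximum over $\alpha$ of $(\int_0^\tau dt\,\|g_\alpha e^{-itH}f\|^2)^{1/2}$. Duhamel's formula reads
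\begin{align}\label{eq:Duhamel}
e^{-itH}f=e^{-itT}f-i\lambda\sum_\beta\int_0^tds\;e^{-i(t-s)T}g_\beta\,\epsilon_\beta g_\beta e^{-isH}f .
\end{align}
We multiply by $g_\alpha$ and use \eqref{eq:Kato} and \eqref{eq:bilinear}. The latter can be restricted to $0<s<t<\tau$ because its integrand is nonnegative. We find $X\le\sqrt\kappa+\frac12\kappa\lambda n^2X$, so that $X\le2\sqrt\kappa$. By \eqref{eq:Duhamel} and \eqref{eq:Kato} again,
\begin{align*}
\big|\langle e^{-i\tau T}h,(e^{-i\tau H}-e^{-i\tau T})f\rangle\big|\le\lambda\sum_\beta\int_0^\tau ds\;\|g_\beta e^{-isT}h\|\,\|g_\beta e^{-isH}f\|\le\kappa\lambda n^2 .
\end{align*}
This proves \eqref{eq:weak} for positive times. Negative times follow by taking adjoints.
\end{proof}

\section{Many-body Bogoliubov dynamics}\label{sec:mb}

We now work under the assumptions of Theorem \ref{thm:general}. An equation $i\partial_t\xi_t=\bT\xi_t+F_t$ is understood in the usual mild sense, namely $i\partial_t(e^{it\bT}\xi_t)=e^{it\bT}F_t$ in each sector. All operators that we add to $\bT$ are bounded and continuous in $t$ on each sector.

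We write $\|\xi\|_{(j)}=\|(\cN+1)^j\xi\|$ for $j=0,\dots,3$. Suppose that an operator shifts the particle number by a fixed amount and has norm at most $b(n+1)^r$ on the $n$-particle sector. Then it and its adjoint are bounded by $Cb$ from $\|\cdot\|_{(j+r)}$ to $\|\cdot\|_{(j)}$. For example, if $P_s$ denotes symmetrization and $\xi$ has $n$ particles, then
\begin{align}\label{eq:K}
\|\bK_t\xi\|=\tfrac12\sqrt{(n+1)(n+2)}\,\|P_s(\widetilde K_{2,t}\otimes\xi)\|\le m(t)(n+1)\|\xi\| .
\end{align}
Thus \eqref{eq:coeff}, and Proposition \ref{prop:weak} with $\lambda=1/N$, give
\begin{align}\label{eq:BZ}
\|\bB_t\xi\|_{(j)}\le Cm(t)\|\xi\|_{(j+1)},\qquad\|(\cZ_t-1)\xi\|_{(j)}\le\frac CN\|\xi\|_{(j+2)} .
\end{align}

\subsection{Fluctuation dynamics}

The next computation is that of \cite{LNSS,LNS}. We arrange it so that $\bV$ appears without projections and every term of the remainder carries a factor $m(t)$.

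\begin{lemma}\label{lem:gen}
The excitation vector satisfies
\begin{align}\label{eq:gen}
i\partial_t\Phi_{N,t}=\mathcal L_N(t)\Phi_{N,t},\qquad\mathcal L_N(t)=\bT+\frac{\bV}N+\bB_t+\cR_{N,t},
\end{align}
where $\cR_{N,t}$ is symmetric on the domain of $\cN^2$ in the full Fock space $\cF$, and
\begin{align}\label{eq:R}
\|\cR_{N,t}\,\xi\|\le\frac{Cm(t)}{\sqrt N}\,\|\xi\|_{(2)} .
\end{align}
\end{lemma}

\begin{proof}
Let $u_t$ be the one-body propagator of $-\Delta+w_t$, and let $\Gamma(u_t)=\bigoplus_nu_t^{\otimes n}$. Since $\varphi_t=u_t\varphi_0$, the expansion \eqref{def:U} shows that $\cU_{N,t}=\Gamma(u_t)\,\cU_{N,0}\,\Gamma(u_t)^*$. Differentiating, and dropping the index $t$, we get
\begin{align}\label{eq:gen0}
i\partial_t\Phi_N=\Big(\bT+d\Gamma(w)+(N+1)\mu+\cU_N\Big[\frac{\bV}N-d\Gamma(w)\Big]\cU_N^*\Big)\Phi_N .
\end{align}

Put $a_0=a(\varphi)$ and substitute $a_x=\varphi(x)a_0+c_x$ in $d\Gamma(w)=\int dx\,w(x)a_x^*a_x$ and in $\bV=\frac12\int dx\,dy\,v(x-y)a_x^*a_y^*a_ya_x$. The operators $c_x,c_x^*$ commute with $a_0,a_0^*$, so in \eqref{def:U} they act only on $\xi^{(n)}$. The operators $a_0,a_0^*$ act on a single mode that holds $N-n$ particles. With $\nu=\max\{N-\cN,0\}$, we obtain on $\cF^{\le N}_{\perp\varphi}$
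\begin{align*}
\cU_N\,d\Gamma(w)\,\cU_N^*&=2\mu\nu+d\Gamma(qwq)+\big[a^*(qw\varphi)\sqrt\nu+{\rm h.c.}\big],\\
\cU_N\bV\,\cU_N^*&=\mu\nu(\nu-1)+d\Gamma(qwq+\widetilde K_1)\nu+\bV^\perp\\
&\quad+\big[a^*(qw\varphi)(\nu-1)\sqrt\nu+\bK\sqrt{\nu(\nu-1)}+\bA\sqrt\nu+{\rm h.c.}\big],
\end{align*}
where
\begin{align*}
\bA=\int dx\,dy\;v(x-y)\varphi(x)\,c_x^*c_y^*c_y,\qquad\bV^\perp=\frac12\int dx\,dy\;v(x-y)\,c_x^*c_y^*c_yc_x .
\end{align*}
Inserting this in \eqref{eq:gen0} gives \eqref{eq:gen} with
\begin{align}\label{def:R}
N\cR_N&=\mu\,\cN(\cN+1)-d\Gamma(qwq+\widetilde K_1)\,\cN+(\bV^\perp-\bV)\notag\\
&\quad+\Big[\bK\big(\sqrt{\nu(\nu-1)}-N\big)-a^*(qw\varphi)(\cN+1)\sqrt\nu+\bA\sqrt\nu+{\rm h.c.}\Big].
\end{align}
We take this symmetric expression as the definition of $\cR_N$ on all sectors of $\cF$.

It remains to bound each term of \eqref{def:R} by $Cm\sqrt N(n+1)^2$ on the $n$-particle sector. Except for the terms with $\bA$ and $\bV^\perp-\bV$, this follows from \eqref{eq:coeff}, \eqref{eq:K} and the inequalities $\nu\le N$ and $|\sqrt{\nu(\nu-1)}-N|\le\cN+1$. For these two terms, let subscripts label the particles and write $v_{ij}=v(x_i-x_j)$. If $\xi$ has $n$ particles, then \eqref{eq:vp} gives
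\begin{align*}
\|\bA\xi\|=n\sqrt{n+1}\,\|P_s\,q_1q_2v_{12}q_2(\varphi\otimes\xi)\|\le m\,n\sqrt{n+1}\,\|\xi\| .
\end{align*}
Finally, $\bV-\bV^\perp=\sum_{i<j}(v_{ij}-q_iq_jv_{ij}q_iq_j)$. Since $1-q_iq_j=p_i+p_jq_i$, and $\|v_{ij}p_i\|_{\rm op}\le m$ by \eqref{eq:vp}, each summand has norm at most $4m$.
\end{proof}

\subsection{Number of particles along the Bogoliubov dynamics}

We need one moment bound, which follows from the standard Gr\"onwall argument (compare \cite{RS,LNS}).

\begin{lemma}\label{lem:moment}
The vector $\Phi_t=\cW_2(t;0)\Phi_0$ satisfies $\|\Phi_t\|_{(3)}\le e^{CM}\|\Phi_0\|_{(3)}$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Let $\rho_n=\|\Phi_t^{(n)}\|^2$. Only $\bK_t+\bK_t^*$ changes the particle number, so $\partial_t\rho_n=J_{n-2}-J_n$, where $J_n=2\Im\langle\Phi_t^{(n+2)},\bK_t\Phi_t^{(n)}\rangle$ and $J_{-1}=J_{-2}=0$. By \eqref{eq:K}, we have $|J_n|\le m(t)(n+1)(\rho_n+\rho_{n+2})$.

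The weights $f_n=\min\{n+1,L\}^6$ satisfy $0\le(n+1)(f_{n+2}-f_n)\le Cf_n$, uniformly in $L\in\mathbb N$. Since $\sum_n\rho_n$ is constant in time and $f_n=L^6$ for all but finitely many $n$,
\begin{align*}
\Big|\partial_t\sum_nf_n\rho_n\Big|=\Big|\sum_n(f_{n+2}-f_n)J_n\Big|\le Cm(t)\sum_nf_n\rho_n .
\end{align*}
We apply Gr\"onwall's inequality and let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:norm} and \ref{thm:general}}

\begin{proof}
Let $\Phi_t=\cW_2(t;0)\Phi_0$. Since $i\partial_t(e^{it\bT}\Phi_t)=e^{it\bT}\bB_t\Phi_t$, the definition \eqref{def:Z} gives
\begin{align*}
i\partial_t(\cZ_t\Phi_t)=\Big(\bT+\frac{\bV}N\Big)\cZ_t\Phi_t+\cZ_t\bB_t\Phi_t .
\end{align*}
Subtracting this from \eqref{eq:gen}, we see that $D_t=\Phi_{N,t}-\cZ_t\Phi_t$ solves
\begin{align}\label{eq:D}
i\partial_tD_t=\mathcal L_N(t)D_t+E_t,\qquad E_t=[\bB_t,\cZ_t-1]\Phi_t+\cR_{N,t}\cZ_t\Phi_t .
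\end{align}
The unitary $\cZ_t$ commutes with $\cN$. Hence \eqref{eq:BZ}, \eqref{eq:R} and Lemma \ref{lem:moment} imply
\begin{align*}
\|E_t\|\le\frac{Cm(t)}N\|\Phi_t\|_{(3)}+\frac{Cm(t)}{\sqrt N}\|\Phi_t\|_{(2)}\le\frac{Cm(t)}{\sqrt N}\|\Phi_0\|_{(3)} .
\end{align*}

For fixed $N$, the vector $D_t$ is continuous in $\cF$ and bounded in $\|\cdot\|_{(3)}$, because $\Phi_{N,t}$ has at most $N$ particles. It is therefore continuous in $\|\cdot\|_{(2)}$, and \eqref{eq:D} shows that $e^{it\bT}D_t$ is continuously differentiable in $\cF$. As $\mathcal L_N(t)-\bT$ is symmetric on the domain of $\cN^2$, we have $\partial_t\|D_t\|^2=2\Im\langle D_t,E_t\rangle$. Thus, for all $t\in\R$,
\begin{align*}
\|D_t\|\le\|D_0\|+\int_\R ds\;\|E_s\|\le\|\Phi_{N,0}-\Phi_0\|+\frac{CM}{\sqrt N}\|\Phi_0\|_{(3)} .
\end{align*}
Moreover, $\|\cZ_t\Phi_t-\Phi_t\|\le CN^{-1}\|\Phi_0\|_{(3)}$ by \eqref{eq:BZ} and Lemma \ref{lem:moment}. This proves Theorem \ref{thm:general}.

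Under the hypotheses of Theorem \ref{thm:norm}, Proposition \ref{prop:GM} and \eqref{def:m} give $m(t)\le C(1+|t|)^{-3/2}$, so $M<\infty$. Since $\Phi_{N,0}=\Omega$, the choice $\Phi_0=\Omega$ yields \eqref{eq:norm}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:free}}

\begin{proof}
Let $\Phi_t=\cW_2(t;0)\Omega$. By Duhamel's formula, \eqref{eq:BZ} and Lemma \ref{lem:moment},
\begin{align*}
\|\Phi_t-e^{-i(t-t_0)\bT}\Phi_{t_0}\|\le\int_{t_0}^tds\;\|\bB_s\Phi_s\|\le C\int_{t_0}^\infty\frac{ds}{(1+s)^{3/2}}\le\frac C{\sqrt N}
\end{align*}
for $t\ge t_0\ge N$. We combine this with Theorem \ref{thm:norm}.
\end{proof}

\end{document}
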